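\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\aT}{\mathfrak{a}_{\mathrm{T}}}
\newcommand{\cantor}{{}^{\omega}2}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\forces}{\Vdash}
\newcommand{\set}[2]{\{#1 \mid #2\}}
\newcommand{\seq}[2]{\langle #1 \mid #2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\hsupp}{hsupp}

\title{Realizing spectra of $\aT$ by back-and-forth}
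\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fischer and Schembecker that arbitrarily large sets of cardinals can be forced to be the spectrum of $\aT$. Their construction of complete subforcings is replaced by a back-and-forth induction on the forcing relation. This induction does not depend on the length of the iteration, so the minimum of the spectrum may be any regular uncountable cardinal instead of $\aleph_1$. This completes the answer to a question of Brian.
\end{abstract}

\maketitle

\section{Introduction}\label{SEC_Introduction}

A cardinal characteristic usually records the least size of some kind of maximal family of reals. The corresponding spectrum records all sizes that occur. This paper concerns $\spec(\aT)$, the set of uncountable sizes of partitions of Cantor space into closed sets, and the problem of forcing it to be a prescribed set $\Theta$ of uncountable cardinals. Three conditions on $\Theta$ appear throughout:
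\begin{enumerate}[(I)]
\item $\Theta$ has a largest element, whose cofinality is uncountable,
\item every singular limit of members of $\Theta$ belongs to $\Theta$,
\item $\theta^+\in\Theta$ for each $\theta\in\Theta$ of countable cofinality.
\end{enumerate}
Condition (I) is necessary, because $\max(\spec(\aT))=\mathfrak c$. Brian showed that (II) is necessary \cite{Brian}, and that so is (III) unless $0^\dagger$ exists \cite{Brian2}.

The methods for realizing spectra come from the study of mad families. Hechler \cite{Hechler} added mad families of prescribed sizes, and Blass \cite{Blass} showed how to exclude the remaining sizes. Shelah and Spinas \cite{ShelahSpinas} extended this to a much wider class of sets $\Theta$, using isomorphisms between small complete subforcings. Partitions into closed sets of prescribed sizes were added by Miller \cite{Miller} and by Brian and Miller \cite{BrianMiller}. Exact spectra are given by the next two theorems, both quoted in the form in which they appear in \cite{FS}.

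\begin{theorem*}[Brian, 2021, \cite{Brian}]
Under {\sf GCH}, if $\Theta$ satisfies {\normalfont (I)--(III)}, $\min(\Theta)$ is regular and $|\Theta|<\min(\Theta)$, then some c.c.c.\ forcing forces $\spec(\aT)=\Theta$.
\end{theorem*}

Brian asked whether the bound on $|\Theta|$ can be dropped. Fischer and Schembecker showed that it can when $\min(\Theta)=\aleph_1$.

\begin{theorem*}[Fischer, Schembecker, 2023, \cite{FS}]
Under {\sf GCH}, if $\Theta$ satisfies {\normalfont (I)--(III)} and $\aleph_1\in\Theta$, then some c.c.c.\ forcing forces $\spec(\aT)=\Theta$.
\end{theorem*}

Most of their proof goes into showing that countable sets of coordinates determine complete subforcings of their iteration. Recently, Schembecker \cite{Schembecker} put the concluding isomorphism-of-names argument into an abstract form, which also covers certain failures of the singular cardinals hypothesis. His general theorem assumes that the forcing relation is invariant under suitable countable partial maps of the index set. He applies it to $\aT$ by means of the forcing of \cite{FS}, again with $\min(\Theta)=\aleph_1$.

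We prove this kind of invariance directly, by a short induction. This gives a much simpler proof of the theorem of Fischer and Schembecker. It also removes Brian's bound in general.

\begin{maintheorem*}
Under {\sf GCH}, if $\Theta$ satisfies {\normalfont (I)--(III)} and $\min(\Theta)$ is regular, then some c.c.c.\ forcing forces $\spec(\aT)=\Theta$.
\end{maintheorem*}

The new step is the proof of Theorem~\ref{THM_Invariance}, which applies the classical back-and-forth method of infinitary logic (see Karp \cite{Karp}) to the recursive definition of the iteration. The other ingredients are adaptations of known ones, and we prove them in full. The forcing is a pared-down version of Brian's \cite{Brian}, which builds on \cite{Miller,BrianMiller}. The device of adding $\max(\Theta)$ many witnesses comes from \cite{ShelahSpinas,FS}, and hereditary supports are used as in \cite{FS}. The final $\Delta$-system argument is the usual one; see \cite{Brendle,ShelahSpinas,FS} and, for the formulation closest to ours, \cite[Section~3]{Schembecker}.

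\section{Preliminaries}\label{SEC_Preliminaries}

\begin{definition}
$\spec(\aT)$ is the set of uncountable cardinals $\lambda$ such that $\cantor$ is the union of $\lambda$ pairwise disjoint non-empty closed sets. Its least element is $\aT$.
\end{definition}

We identify reals with subsets of $\omega$, and clopen sets with their finite codes. For $t\in{}^{n}2$, the set $[t]$ of reals extending $t$ is a \emph{cylinder of length $n$}. Fix a recursive enumeration $\seq{U_n}{n<\omega}$ of the non-empty clopen subsets of $\cantor$. The closed subsets of $\cantor$ are exactly the sets
\[
Z(y):=\set{x\in\cantor}{x\in U_n\text{ for all }n\in y}\qquad(y\subseteq\omega).
\]
The formula $x\in U_n\setminus Z(y)$ is arithmetic. By compactness, so is
\[
\delta(y,z):\qquad Z(y)\neq\emptyset\ \text{ and }\ Z(y)\cap Z(z)=\emptyset.
\]

\begin{definition}
Let $\PP$ be a forcing. A \emph{countable $\PP$-name} is a countable set $\dot x\subseteq\omega\times\PP$. It names the real $\dot x^G:=\set{n}{(n,s)\in\dot x\text{ for some }s\in G}$.
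\end{definition}

If $\PP$ is c.c.c., then every name for a real is forced to be equal to a countable name. We regard arithmetic formulas as built from formulas $n\notin x$ and formulas without real variables by means of $\neg$, $\wedge$ and $\forall n$. A condition forces a conjunction or a universal statement iff it forces every instance. Moreover:
\begin{enumerate}[(F1)]
\item $p\nVdash n\notin\dot x$ iff there are $q\leq p$ and $s$ with $(n,s)\in\dot x$ and $q\leq s$,
\item $p\nVdash\neg\psi$ iff there is $q\leq p$ with $q\forces\psi$.
\end{enumerate}

Apart from basic forcing theory we use two facts. The first is the $\Delta$-system lemma. The second is needed only when $\aleph_1\notin\Theta$.

\begin{fact}[{\cite[Theorem~II.1.6]{Kunen}}]\label{FAC_Delta}
Let $\sigma$ be a regular uncountable cardinal with $\nu^{\aleph_0}<\sigma$ for all $\nu<\sigma$, and let $\seq{S_\alpha}{\alpha<\sigma}$ be a sequence of countable sets. Then there are $X\in[\sigma]^\sigma$ and $R$ such that $S_\alpha\cap S_\beta=R$ for all distinct $\alpha,\beta\in X$.
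\end{fact}

\begin{fact}[{\cite{Spinas}; see also \cite[Section~2]{Brian}}]\label{FAC_d}
$\mathfrak d\leq\aT$.
\end{fact}

\section{Realizing spectra by back-and-forth}\label{SEC_Sketch}

We state the result in full and outline its proof. The case $\min(\Theta)=\aleph_1$ is \cite[Main Theorem~3.1]{FS}.

\begin{maintheorem}\label{THM_Main}
Suppose that {\sf GCH} holds and that $\Theta$ is a set of uncountable cardinals with the following properties:
\begin{enumerate}[\normalfont (I)]
\item $\Theta$ has a largest element, whose cofinality is uncountable,
\item every singular limit of members of $\Theta$ belongs to $\Theta$,
\item $\theta^+\in\Theta$ for each $\theta\in\Theta$ of countable cofinality,
\item the least element of $\Theta$ is regular.
\end{enumerate}
Then some c.c.c.\ forcing forces $\spec(\aT)=\Theta$.
\end{maintheorem}

In Section~\ref{SEC_Forcing} we add a closed set $K_a$ for every point $a$ of an index set. The index set is divided into blocks whose sizes are the members of $\Theta$, and each block yields a partition of $\cantor$. A condition may promise that a real lies in $K_a$, provided it forces that this real avoids $K_b$ for all earlier points $b$ of the same block.

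To exclude other sizes, one has to copy names from one block to another. The two blocks may have different sizes, so a permutation of the index set will not do. Restricting the forcing to countably many coordinates is also delicate, because the proviso above refers to uncountably many points $b$. Fischer and Schembecker overcome this with group actions and projections of names \cite[Sections~5--7]{FS}, for iterations of length at most $\aleph_1$.

We do not restrict the forcing to countably many coordinates. The proviso is a conjunction of statements, each of which mentions a single point $b$, and a countable partial isomorphism of the index set can always be extended to one more point. Hence the instances can be checked one at a time. This is done in Section~\ref{SEC_Isomorphisms}, and Section~\ref{SEC_Proof} contains the isomorphism-of-names argument.

\section{Defining the iteration}\label{SEC_Forcing}

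From now on assume {\sf GCH}, fix $\Theta$ as in Main Theorem~\ref{THM_Main}, and put $\kappa:=\min(\Theta)$ and $\chi:=\max(\Theta)$. Then $\kappa^{\aleph_0}=\kappa$ and $\chi^{\aleph_0}=\chi$.

\begin{definition}
List $\Theta$ as $\seq{\theta_j}{j<\chi}$, allowing repetitions. Let $I$ be a disjoint union of $\chi$ many \emph{blocks}, where the $j$-th block consists of $\theta_j$ points of \emph{level} $0$ and one point of level $\xi$ for each $0<\xi<\kappa$. We write $\ell(a)$ for the level of $a$, $a\sim b$ if $a$ and $b$ lie in the same block, and $b\prec a$ if $a\sim b$ and $\ell(b)<\ell(a)$.
\end{definition}

Thus $|I|=\chi$ and the $j$-th block has size $\theta_j$. For a partial function $p$ on $I$, let $p\restr\xi$ be its restriction to the points of level less than $\xi$. For $b\in I$ and $n<\omega$ put
\[
e_{b,n}:=\{(b,(U_n,\emptyset))\}\qquad\text{and}\qquad\dot k_b:=\set{(n,e_{b,n})}{n<\omega}.
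\]

\begin{definition}\label{DEF_Forcing}
We define forcings $\PP_\xi$, with forcing relations $\forces_\xi$, by recursion on $\xi\leq\kappa$. A condition in $\PP_\xi$ is a finite function $p$, defined on points of level less than $\xi$ and with values $p(a)=(C^p_a,F^p_a)$, such that for each $a\in\dom(p)$ and $\eta:=\ell(a)$:
\begin{enumerate}[(P1)]
\item $C^p_a$ is a non-empty clopen set, and $F^p_a$ is a finite set of countable $\PP_\eta$-names, which is empty if $\eta=0$,
\item $p\restr\eta\in\PP_\eta$, and for all $\dot x\in F^p_a$ and all $b\prec a$,
\[
p\restr\eta\forces_\eta\dot x\in C^p_a\setminus Z(\dot k_b).
\]
\end{enumerate}
We let $q\leq p$ iff $\dom(q)\supseteq\dom(p)$, and $C^q_a\subseteq C^p_a$ and $F^q_a\supseteq F^p_a$ for all $a\in\dom(p)$. Finally, $\PP:=\PP_\kappa$.
\end{definition}

If $\ell(b)<\eta$, then $e_{b,n}\in\PP_\eta$ for all $n$, so $\dot k_b$ is a countable $\PP_\eta$-name and (P2) makes sense. The forcings $\PP_\xi$, $\xi<\kappa$, increase with union $\PP$, and $p\restr\xi\in\PP_\xi$ for all $p\in\PP$. As $\cof(\kappa)>\omega$, every countable $\PP$-name is a $\PP_\xi$-name for some $\xi<\kappa$.

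\begin{lemma}\label{LEM_Basic}
Let $p,p'\in\PP$.
\begin{enumerate}[\normalfont (1)]
\item If $r\leq p\restr\xi$ in $\PP_\xi$, then replacing $p\restr\xi$ by $r$ in $p$ gives a common extension of $p$ and $r$. Hence $\PP_\xi$ is a complete suborder of $\PP$.
\item Let $a\in\dom(p)$, let $r\leq p\restr\ell(a)$ in $\PP_{\ell(a)}$, and let $C\subseteq C^p_a$ be a non-empty clopen set such that $r$ forces $\dot x\in C$ for all $\dot x\in F^p_a$. Then replacing $p\restr\ell(a)$ by $r$ and $C^p_a$ by $C$ gives an extension of $p$.
\item If $C^p_a=C^{p'}_a$ for all $a\in\dom(p)\cap\dom(p')$, then $p$ and $p'$ are compatible. Hence $\PP$ is c.c.c.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q$ be the resulting function. We check (P2) at $a\in\dom(q)$ by induction on $\eta=\ell(a)$. If $\eta<\xi$, it is inherited from $r$. Otherwise $q(a)=p(a)$, and $q\restr\eta$ is a condition by induction. It extends $p\restr\eta$, so it forces what is required.

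(2) Apply (1) with $\xi=\ell(a)$ to get a condition $q$. Replacing $C^q_a$ by $C$ in $q\restr(\ell(a)+1)$ preserves (P1) and (P2). Now apply (1) with $\xi=\ell(a)+1$.

(3) Define $q$ on $\dom(p)\cup\dom(p')$ by keeping the clopen sets and taking the unions of the sets of names. By induction on $\eta$, as in (1), $q\restr\eta$ is a condition below $p\restr\eta$ and $p'\restr\eta$. The c.c.c.\ follows from the $\Delta$-system lemma for finite sets, since there are only countably many clopen sets.
\end{proof}

Let $G$ be $\PP$-generic and put $K_a:=Z(\dot k_a^G)$. By (3), a condition $p$ with $a\notin\dom(p)$ is compatible with every $e_{a,n}$, so the conditions with $a$ in their domain are dense. For such conditions, $p\leq e_{a,n}$ iff $C^p_a\subseteq U_n$. Therefore
\[
K_a=\bigcap\set{C^p_a}{p\in G\text{ and }a\in\dom(p)}.
\]
This is a directed intersection of non-empty compact sets, so $K_a\neq\emptyset$. By (P2), $\dot x^G\in K_a$ whenever $p\in G$ and $\dot x\in F^p_a$.

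\begin{lemma}\label{LEM_Partition}
For every block $B$, the sets $K_a$ with $a\in B$ are pairwise disjoint and cover $\cantor$ in $V[G]$. Hence $\PP$ forces $\Theta\subseteq\spec(\aT)$.
\end{lemma}

\begin{proof}
Let $a,b\in B$ be distinct with $\ell(b)\leq\ell(a)$, and let $p$ be a condition with $a,b\in\dom(p)$. Using Lemma~\ref{LEM_Basic}(2), we find $q\leq p$ with $C^q_a\cap C^q_b=\emptyset$.

Suppose that $F^p_a\neq\emptyset$. Then $\ell(a)>0$, so $b\prec a$. By (P2), $p\restr\ell(a)$ forces that the finitely many reals named in $F^p_a$ lie outside the directed intersection $K_b$. So some $r\leq p\restr\ell(a)$ in $\PP_{\ell(a)}$ forces that they all lie outside $C^r_b$. Shrink $C^p_a$ to $C^p_a\setminus C^r_b$, which is non-empty because $r$ forces it to contain these reals.

Suppose that $F^p_a=\emptyset$, and let $m:=|F^p_b|+1$. Take $n$ so large that $C^p_b$ is a union of cylinders of length $n$ and $C^p_a$ is not covered by $m$ such cylinders. Let $r\leq p\restr\ell(b)$ in $\PP_{\ell(b)}$ decide the first $n$ bits of every $\dot x\in F^p_b$. Then $C^p_b$ can be shrunk to a non-empty union $C$ of at most $m$ cylinders of length $n$. After that, shrink $C^p_a$ to $C^p_a\setminus C$.

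For the covering, let $p\in\PP$ and let $\dot x$ be a countable name. Choose $0<\xi<\kappa$ such that $p\in\PP_\xi$ and $\dot x$ is a $\PP_\xi$-name, and let $a\in B$ have level $\xi$. If for some $b\prec a$ an extension of $p$ in $\PP_\xi$ forces $\dot x\in Z(\dot k_b)$, we are done. Otherwise $p\cup\{(a,(\cantor,\{\dot x\}))\}$ is a condition, and it forces $\dot x\in Z(\dot k_a)$.
\end{proof}

The next lemma may be skipped if $\aleph_1\in\Theta$.

\begin{lemma}\label{LEM_Small}
$\PP$ forces $\kappa\leq\mathfrak d$, and hence $\kappa\leq\aT$.
\end{lemma}

\begin{proof}
As $\kappa$ is regular, any fewer than $\kappa$ members of ${}^\omega\omega$ in $V[G]$ all lie in $V[G\cap\PP_\xi]$ for a single $\xi<\kappa$. In $V$, fix distinct points $a_n$, $n<\omega$, of level $\xi$. Let $f(n):=m$ if $K_{a_n}\subseteq[0^m1]$, and $f(n):=0$ if there is no such $m$. Let $\dot g$ be a $\PP_\xi$-name for a member of ${}^\omega\omega$, let $p\in\PP$, and let $n$ be any of the cofinitely many numbers with $a_n\notin\dom(p)$. By Lemma~\ref{LEM_Basic} we may first extend $p\restr\xi$ to decide $\dot g(n)=m$, and then extend further to force $K_{a_n}\subseteq[0^{m+1}1]$. So no function in $V[G\cap\PP_\xi]$ eventually dominates $f$. The second claim follows from Fact~\ref{FAC_d}.
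\end{proof}

\section{Extending partial isomorphisms through the iteration}\label{SEC_Isomorphisms}

\begin{definition}
The \emph{hereditary supports} of conditions and countable names are the countable subsets of $I$ defined recursively by
\[
\hsupp(p):=\dom(p)\cup\bigcup_{a\in\dom(p)}\ \bigcup_{\dot x\in F^p_a}\hsupp(\dot x),
\qquad
\hsupp(\dot x):=\bigcup_{(n,s)\in\dot x}\hsupp(s).
\]
A condition or countable name is \emph{supported in $S$} if its hereditary support is a subset of $S$.
\end{definition}

\begin{lemma}\label{LEM_Counting}
For $S\subseteq I$, at most $\nu:=(|S|+\kappa)^{\aleph_0}$ conditions and countable names are supported in $S$. In particular, $\PP$ forces $\mathfrak c\leq\chi$.
\end{lemma}

\begin{proof}
We argue for $\PP_\xi$ by induction on $\xi\leq\kappa$. A condition supported in $S$ is a finite object made of points of $S$, clopen sets and countable $\PP_\eta$-names supported in $S$, where $\eta<\xi$. So there are at most $\kappa\cdot\nu=\nu$ such conditions, and they give rise to at most $\nu^{\aleph_0}=\nu$ countable names. For the last claim take $S=I$.
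\end{proof}

\begin{definition}
A \emph{partial isomorphism} is a bijection $\pi$ between countable subsets of $I$ such that for all $a,b\in\dom(\pi)$ we have $\ell(\pi(a))=\ell(a)$, and $a\sim b$ iff $\pi(a)\sim\pi(b)$.
\end{definition}

A partial isomorphism need not respect the sizes of the blocks.

\begin{lemma}\label{LEM_Extension}
Every partial isomorphism extends to one whose domain and range include a given countable subset of $I$.
\end{lemma}

\begin{proof}
Partial isomorphisms are closed under inverses and unions of countable chains, so it suffices to add one new point $a$ to the domain of $\pi$. If $a\sim b$ for some $b\in\dom(\pi)$, let $B$ be the block of $\pi(b)$. Otherwise let $B$ be a block disjoint from $\ran(\pi)$. Send $a$ to a point of $B\setminus\ran(\pi)$ of level $\ell(a)$. If $\ell(a)=0$, there are uncountably many such points. If $\ell(a)>0$, the point of $B$ of this level is not in $\ran(\pi)$, since its preimage could only be $a$.
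\end{proof}

A partial isomorphism $\pi$ acts on the conditions and countable names supported in $\dom(\pi)$ by renaming points. Recursively,
\begin{align*}
\pi(p)&:=\set{(\pi(a),(C^p_a,\set{\pi(\dot x)}{\dot x\in F^p_a}))}{a\in\dom(p)},\\
\pi(\dot x)&:=\set{(n,\pi(s))}{(n,s)\in\dot x}.
\end{align*}
The result depends only on the restriction of $\pi$ to the hereditary support, so \emph{it does not change when $\pi$ is extended}. Renaming moves hereditary supports by $\pi$, is undone by $\pi^{-1}$, commutes with $p\mapsto p\restr\eta$, and preserves the inclusions that define $\leq$. Also, $\hsupp(\dot k_b)=\{b\}$ and $\pi(\dot k_b)=\dot k_{\pi(b)}$.

By a \emph{$\PP_\xi$-statement} we mean an arithmetic formula $\varphi$ whose free variables have been replaced by natural numbers and countable $\PP_\xi$-names. It is supported in $S$ if all these names are, and $\pi(\varphi)$ is obtained by applying $\pi$ to them.

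\begin{theorem}\label{THM_Invariance}
Let $\xi\leq\kappa$, let $\pi$ be a partial isomorphism, and let $p\in\PP_\xi$ be supported in $\dom(\pi)$. Then:
\begin{enumerate}[\normalfont (A)]
\item $\pi(p)\in\PP_\xi$,
\item for every $\PP_\xi$-statement $\varphi$ supported in $\dom(\pi)$,
\[
p\forces_\xi\varphi\quad\text{iff}\quad\pi(p)\forces_\xi\pi(\varphi).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $\xi$, for all $\pi$ and $p$ simultaneously. Note that (A) implies that $\pi$ maps countable $\PP_\xi$-names to countable $\PP_\xi$-names, so that (B) makes sense.

(A) Let $a\in\dom(p)$ and $\eta:=\ell(a)<\xi$. We check (P1) and (P2) for $\pi(p)$ at $\pi(a)$. By (A) for $\eta$, (P1) holds and $\pi(p)\restr\eta=\pi(p\restr\eta)\in\PP_\eta$. Now fix $\dot x\in F^p_a$ and $b'\prec\pi(a)$. After extending $\pi$ by Lemma~\ref{LEM_Extension}, we have $b'=\pi(b)$ for some $b$. Then $b\prec a$, so $p\restr\eta\forces_\eta\dot x\in C^p_a\setminus Z(\dot k_b)$. By (B) for $\eta$,
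\[
\pi(p)\restr\eta\forces_\eta\pi(\dot x)\in C^p_a\setminus Z(\dot k_{b'}),
\]
as required.

(B) We use induction on $\varphi$, again for all $\pi$ and $p$. Formulas without real variables, conjunctions and universal quantifiers are immediate. In the two remaining cases we assume $p\nVdash_\xi\varphi$ and show $\pi(p)\nVdash_\xi\pi(\varphi)$. The converse follows by using $\pi^{-1}$.

If $\varphi$ is $n\notin\dot x$, take $q\leq p,s$ with $(n,s)\in\dot x$ by (F1). Extend $\pi$ so that $q$ is supported in its domain. By (A), $\pi(q)$ is a condition. It extends $\pi(p)$ and $\pi(s)$, and $(n,\pi(s))\in\pi(\dot x)$. So $\pi(p)\nVdash_\xi n\notin\pi(\dot x)$.

If $\varphi$ is $\neg\psi$, take $q\leq p$ with $q\forces_\xi\psi$ by (F2), and extend $\pi$ in the same way. Then $\pi(q)\leq\pi(p)$, and $\pi(q)\forces_\xi\pi(\psi)$ by induction. So $\pi(p)\nVdash_\xi\neg\pi(\psi)$.
\end{proof}

\section{Proof of the Main Theorem}\label{SEC_Proof}

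\begin{proof}[Proof of Main Theorem~\ref{THM_Main}]
By Lemmas~\ref{LEM_Basic}, \ref{LEM_Partition}, \ref{LEM_Small} and~\ref{LEM_Counting}, $\PP$ is c.c.c.\ and forces $\Theta\subseteq\spec(\aT)\subseteq[\kappa,\chi]$. So let $\lambda\notin\Theta$ be a cardinal with $\kappa<\lambda<\chi$. Suppose that $p\in\PP$ and that $\seq{\dot y_\alpha}{\alpha<\lambda}$ are countable names for codes of pairwise disjoint non-empty closed sets, that is,
\[
p\forces\delta(\dot y_\alpha,\dot y_\beta)\qquad\text{for all distinct }\alpha,\beta<\lambda.
\]
We find a countable name $\dot y^*$ with $p\forces\delta(\dot y^*,\dot y_\beta)$ for all $\beta<\lambda$. Then $p$ forces that the sets $Z(\dot y_\beta)$ do not cover $\cantor$, which proves the theorem.

\medskip
\noindent\emph{Step 1: a regular cardinal.}
There is a regular $\sigma$ such that
\[
\kappa<\sigma\leq\lambda,\qquad\Theta\cap[\sigma,\lambda]=\emptyset,\qquad\nu^{\aleph_0}<\sigma\text{ for all }\nu<\sigma.
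\]
Indeed, let $\mu:=\sup(\Theta\cap\lambda)$. If $\mu\notin\Theta$, then $\mu$ is a regular limit cardinal by (II), and $\sigma:=\mu$ works by {\sf GCH}. If $\mu\in\Theta$, then $\mu^+\leq\lambda$ and $\mu^+\notin\Theta$. So $\cof(\mu)>\omega$ by (III), and $\sigma:=\mu^+$ works by {\sf GCH}.

\medskip
\noindent\emph{Step 2: a $\Delta$-system.}
Call a subset of $I$ \emph{anchored} if it contains the point of level $1$ of every block that it meets. For $\beta<\lambda$ choose a countable anchored set $S_\beta$ in which $p$ and $\dot y_\beta$ are supported. By Fact~\ref{FAC_Delta} there is $X\in[\sigma]^\sigma$ such that $\seq{S_\alpha}{\alpha\in X}$ is a $\Delta$-system, say with root $R$. Shrinking $X$ without changing its size, we may assume that for all $\alpha,\alpha'\in X$:
\begin{enumerate}[(1)]
\item if $a\in S_\alpha\setminus R$ lies in a block $B$ that meets $R$, then $\ell(a)=0$ and $|B|>\lambda$,
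\item some partial isomorphism maps $S_\alpha$ onto $S_{\alpha'}$ and fixes $R$ pointwise.
\end{enumerate}
For (1), note that only countably many blocks meet $R$. Each has $\kappa<\sigma$ points of non-zero level, and those of size at most $\lambda$ have size less than $\sigma$. So fewer than $\sigma$ points are to be avoided, and fewer than $\sigma$ of the pairwise disjoint sets $S_\alpha\setminus R$ contain one of them. For (2), note that countable structures $(S_\alpha,\sim,\ell)$ have at most $\kappa^{\aleph_0}=\kappa<\sigma$ isomorphism types over $R$.

\medskip
\noindent\emph{Step 3: the new name.}
Let $W:=\bigcup_{\beta<\lambda}S_\beta$, so that $|W|\leq\lambda$, and fix $\alpha_0\in X$. We define a partial isomorphism on $S_{\alpha_0}$ that fixes $R$ pointwise and moves all other points out of $W$. Let $B$ be a block that meets $S_{\alpha_0}\setminus R$.
\begin{enumerate}[$\bullet$]
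\item If $B$ meets $R$, then by (1) we can map $B\cap(S_{\alpha_0}\setminus R)$ injectively to points of level $0$ in $B\setminus W$.
\item If $B$ misses $R$, we map $B\cap S_{\alpha_0}$ injectively, preserving levels, into a block disjoint from $W$. We use different blocks for different $B$. This is possible because there are $\chi>\lambda$ blocks.
\end{enumerate}
The range $S^*$ of this map is anchored, and $S^*\cap W=R$. By (2), for every $\alpha\in X$ there is a partial isomorphism $\pi_\alpha$ from $S_\alpha$ onto $S^*$ that fixes $R$ pointwise. Each $\pi_\alpha(\dot y_\alpha)$ is a countable name supported in $S^*$, by Theorem~\ref{THM_Invariance}(A). By Lemma~\ref{LEM_Counting} there are at most $\kappa$ such names. So after shrinking $X$ once more, there is a single name $\dot y^*$ with $\pi_\alpha(\dot y_\alpha)=\dot y^*$ for all $\alpha\in X$.

\medskip
\noindent\emph{Step 4: disjointness.}
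Let $\beta<\lambda$. As $S_\beta$ is countable, there is $\alpha\in X\setminus\{\beta\}$ with $S_\alpha\cap S_\beta\subseteq R$. We also have $S^*\cap S_\beta\subseteq R$, so
\[
\pi:=\pi_\alpha\cup\mathrm{id}_{S_\beta}
\]
is a well-defined injection that preserves levels. To see that it is a partial isomorphism, let $a\in S_\alpha$ and $b\in S_\beta$, and suppose that at least one of $a\sim b$ and $\pi_\alpha(a)\sim b$ holds. Let $c$ be the point of level $1$ in the block of $b$. As the three sets are anchored, $c\in S_\beta\cap(S_\alpha\cup S^*)\subseteq R$. Hence $\pi_\alpha(c)=c$, so $a\sim c$ iff $\pi_\alpha(a)\sim c$. Thus both $a\sim b$ and $\pi_\alpha(a)\sim b$ hold.

Now $\pi(p)=p$, $\pi(\dot y_\beta)=\dot y_\beta$ and $\pi(\dot y_\alpha)=\dot y^*$. Since $p\forces\delta(\dot y_\alpha,\dot y_\beta)$, Theorem~\ref{THM_Invariance}(B) gives $p\forces\delta(\dot y^*,\dot y_\beta)$.
\end{proof}

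\end{document}
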